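\documentclass[12pt,leqno]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,latexsym,theorem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bB}{{\boldsymbol{B}}}
\newcommand{\tbB}{{\widetilde{\bB}}}
\newcommand{\bc}{{\boldsymbol{c}}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\Bf}{{\boldsymbol{f}}}
\newcommand{\bh}{{\boldsymbol{h}}}
\newcommand{\bI}{{\boldsymbol{I}}}
\newcommand{\bP}{{\boldsymbol{P}}}
\newcommand{\bQ}{{\boldsymbol{Q}}}
\newcommand{\bR}{{\boldsymbol{R}}}
\newcommand{\bS}{{\boldsymbol{S}}}
\newcommand{\bu}{{\boldsymbol{u}}}
\newcommand{\tbu}{\widetilde{\bu}}
\newcommand{\tu}{\widetilde{u}}
\newcommand{\bv}{{\boldsymbol{v}}}
\newcommand{\bV}{{\boldsymbol{V}}}
\newcommand{\bx}{{\boldsymbol{x}}}
\newcommand{\bX}{{\boldsymbol{X}}}
\newcommand{\by}{{\boldsymbol{y}}}
\newcommand{\bY}{{\boldsymbol{Y}}}
\newcommand{\bz}{{\boldsymbol{z}}}
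\newcommand{\bZ}{{\boldsymbol{Z}}}
\newcommand{\Bbeta}{{\boldsymbol{\beta}}}
\newcommand{\tBbeta}{\widetilde{\Bbeta}}
\newcommand{\bfeta}{{\boldsymbol{\eta}}}
\newcommand{\btheta}{{\boldsymbol{\theta}}}
\newcommand{\bxi}{{\boldsymbol{\xi}}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\bSigma}{{\boldsymbol{\Sigma}}}
\newcommand{\bzero}{{\boldsymbol{0}}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\EE}{\operatorname{\mathbb{E}}}
\newcommand{\PP}{\operatorname{\mathbb{P}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\vare}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\distr}{\stackrel{\mathcal D}{\longrightarrow}}
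\newcommand{\bbone}{\mathbf{1}}
\newcommand{\proofend}{\hfill\mbox{$\Box$}}

\numberwithin{equation}{section}
\theoremstyle{change} \theorembodyfont{\em}
\newtheorem{Lem}{Lemma.}[section]
\newtheorem{Thm}[Lem]{Theorem.}
\newtheorem{Def}[Lem]{Definition.}
\theorembodyfont{\rm}
\newtheorem{Rem}[Lem]{Remark.}

\begin{document}

\begin{center}
 {\bfseries\Large
  A short proof of the limit theorem for projections of\\[1mm]
  supercritical multi-type continuous state\\[2mm]
  branching processes with immigration}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Barczy, Palau and Pap described the long-time behavior of the projection of a
supercritical, irreducible multi-type continuous state branching process with
immigration on a left eigenvector of its mean matrix. We give a short proof of all
three parts of their theorem. The two mixed normal limits are obtained together, by
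applying It\^o's formula to one explicit bounded exponential. The proof uses no
central limit theorem, no law of large numbers for the type frequencies, and no
moment of the process beyond the first. It also needs weaker hypotheses: an
$x\log x$ moment of the branching jumps, a second moment of their projection on the
eigenvector, and a first moment of the immigration.
\end{abstract}

\section{Introduction}
\label{section_intro}

Limit theorems for projections of supercritical multi-type branching processes go
back to Kesten and Stigum \cite{KesSti} in discrete time and to Athreya \cite{Ath}
in continuous time. For the projection on an eigenvector there are three regimes,
according to whether the real part of the eigenvalue is above, at, or below half of
the growth rate. In the first the scaled projection converges almost surely, and in
the other two it has a mixed normal limit law. Janson \cite{Janson} proved
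functional versions by a martingale limit theorem.

Let $(\bX_t)_{t\geq0}$ be a supercritical and irreducible $d$-type continuous state
and continuous time branching process with immigration (CBI process). Write
$\ee^{t\tbB}$ for its branching mean semigroup, $s>0$ for the Perron eigenvalue of
$\tbB$, and $\bu$, $\tbu$ for the left and right Perron vectors. The law of large
numbers $\ee^{-st}\bX_t\to w_{\bu,\bX_0}\tbu$, with a random factor
$w_{\bu,\bX_0}\geq0$, is due to Kyprianou et al.\ \cite{KypPalRen} without
immigration and to Barczy et al.\ \cite{BarPalPap1} with it. The three regimes for
$\langle\bv,\bX_t\rangle$, where $\bv$ is a left eigenvector of $\tbB$, form the
main theorem of Barczy et al.\ \cite[Theorem 3.1]{BarPalPap2}. There the almost
sure regime is quoted from \cite{BarPalPap1}, and the mixed normal ones are proved
for branching with four moments and immigration with two.

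For superprocesses without immigration, central limit theorems under a second
moment condition were obtained by Ren et al.\ \cite{RenSonZha} for local branching
and by Yang \cite{Yang1} for non-local branching. The latter setting includes
finitely many types; see also Yang \cite{Yang2} for occupation times. Ren et al.\
\cite{RenSonSunZhao} found stable limit laws in a case of infinite variance. Recent
results for particle systems are in Dean and Horton \cite{DeaHor} and Kolesko et
al.\ \cite{KolKolMei}.

Our purpose is to prove the whole of \cite[Theorem 3.1]{BarPalPap2} by a short and
direct argument. The idea is as follows. Apart from an immigration term,
$\exp\{\bxi(r)^\top\bX_r\}$, $r\in[0,t]$, is a martingale if $\bxi$ solves the
backward Riccati equation of the process. We choose $\bxi(t)$ so that the final
value gives the characteristic function of the scaled projection. Instead of
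solving the equation, we take its first Picard iterate, which is explicit. The
iterate has non-positive real part, so the exponential is bounded by $1$. Its error
in the equation, multiplied by $\EE(\|\bX_r\|)$, has an integrable bound that does
not depend on $t$. Hence we can pass from time $t$ back to a large \emph{fixed}
time $T$ at a small cost. As $t\to\infty$, the Perron--Frobenius theorem turns the
iterate at time $T$ into $-\frac12\sigma^2\ee^{-sT}\bu$ with a constant
$\sigma^2$. Letting $T\to\infty$ gives the mixed normal characteristic function
$\EE(\exp\{-\frac12\sigma^2w_{\bu,\bX_0}\})$.

Let us compare this with the closest earlier proofs. In \cite{BarPalPap2} the
martingale central limit theorem of Crimaldi and Pratelli \cite{CriPra} is applied.
This requires, in each of the two regimes, the limit of a quadratic variation
matrix, found from the law of large numbers, and estimates for the largest jump.
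The proofs in \cite{RenSonZha} and \cite{Yang1} use characteristic functions, as
ours does. They combine the Markov property with second moment asymptotics, a law
of large numbers, and either excursion measures or a L\'evy--Khintchine
representation of the law at a fixed time, and they treat the borderline regime
separately. The argument below needs only It\^o's formula, the bound
$\EE(\|\bX_t\|)\leq C\ee^{st}$ and the convergence of the scalar process
$\ee^{-st}\langle\bu,\bX_t\rangle$, which we prove as well. The two regimes differ
only in elementary integrals of exponential functions.

Several ingredients are borrowed. The link between exponential functions and
Riccati equations is the basis of the theory of affine processes, see Duffie et
al.\ \cite{DufFilSch}. The corresponding complex equation for superprocesses is a
tool in \cite{RenSonSunZhao}, where the fluctuation is decomposed over unit time
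intervals. Adding a correction to a test function in order to cancel the leading
part of its drift is the perturbed test function method, see Kushner \cite{Kus}.
For the almost sure regime we claim no new idea: we condense the stochastic
integral approach of \cite{BarPalPap1}, with the classical separation of small and
large jumps.

Section \ref{section_CBI} fixes the setting and lists the standard facts that we
use. The theorem is stated in Section \ref{section_results} and proved in Section
\ref{section_proofs}. Two short lemmas, an integral estimate and a form of It\^o's
formula, are proved in Appendices \ref{app_integral} and \ref{app_Ito}.

\section{Preliminaries}
\label{section_CBI}

Put $\RR_+:=[0,\infty)$, $\cU_d:=\RR_+^d\setminus\{\bzero\}$ and
$\CC_-:=\{y\in\CC:\Re(y)\leq0\}$. We write $\|\cdot\|$ for the Euclidean norm and
the induced matrix norm, and $^\top$ for transposition without conjugation. Thus
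$\langle\bv,\bx\rangle=\bv^\top\bx$ for $\bv\in\CC^d$ and $\bx\in\RR^d$. Real parts
of vectors are taken coordinatewise. The letter $C$ stands for finite constants
which may change from line to line, but never depend on the time variables
$q,r,t,T$.

\begin{Def}\label{Def_admissible}
The parameters $(d,\bc,\Bbeta,\bB,\nu,\bmu)$ are admissible if $d$ is a positive
integer, $\bc,\Bbeta\in\RR_+^d$, the matrix $\bB=(b_{k,\ell})\in\RR^{d\times d}$
is non-negative off the diagonal, and $\nu$ and $\bmu=(\mu_1,\ldots,\mu_d)$ are
Borel measures on $\cU_d$ such that, for every $\ell$,
\[
 \int_{\cU_d}(1\land\|\bz\|)\,\nu(\dd\bz)<\infty,\qquad
 \int_{\cU_d}\Bigl(\|\bz\|\land\|\bz\|^2+\sum_{k\ne\ell}(1\land z_k)\Bigr)
 \mu_\ell(\dd\bz)<\infty .
\]
\end{Def}

Let $\tbB$ be the matrix with entries
$b_{k,\ell}+\int_{\cU_d}(z_k-\delta_{k,\ell})^+\,\mu_\ell(\dd\bz)$, where
$\delta_{k,\ell}$ is Kronecker's symbol. For $\bxi\in\CC_-^d$ define
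$\bR(\bxi)=(R_1(\bxi),\ldots,R_d(\bxi))^\top$ and $F(\bxi)$ by
\begin{align*}
 R_\ell(\bxi)&:=c_\ell\xi_\ell^2
   +\int_{\cU_d}\bigl(\ee^{\bxi^\top\bz}-1-\bxi^\top\bz\bigr)\,\mu_\ell(\dd\bz),\\
 F(\bxi)&:=\bxi^\top\Bbeta+\int_{\cU_d}\bigl(\ee^{\bxi^\top\bz}-1\bigr)\,\nu(\dd\bz).
\end{align*}

\begin{Def}\label{Def_CBI}
A CBI process with admissible parameters $(d,\bc,\Bbeta,\bB,\nu,\bmu)$ is a
conservative Markov process $(\bX_t)_{t\in\RR_+}$ on $\RR_+^d$ such that
\[
 \EE\bigl(\ee^{\bxi^\top\bX_t}\,\big|\,\bX_0=\bx\bigr)
 =\exp\Bigl\{\by(t)^\top\bx+\int_0^tF(\by(r))\,\dd r\Bigr\},
 \qquad \bxi\in(-\infty,0]^d,
\]
where $\by'=\tbB^\top\by+\bR(\by)$ and $\by(0)=\bxi$. It is irreducible if the
matrix $\tbB$ is irreducible, and supercritical if $s:=s(\tbB)$, the largest real
part of an eigenvalue of $\tbB$, is positive.
\end{Def}

This is the definition used in \cite{BarPalPap2}, with the linear part of the
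branching mechanism written separately. From now on the process is supercritical
and irreducible, and
\begin{equation}\label{first_moments}
 \EE(\|\bX_0\|)<\infty,\qquad
 \int_{\cU_d}\|\bz\|\bbone_{\{\|\bz\|\geq1\}}\,\nu(\dd\bz)<\infty .
\end{equation}
Put $\tBbeta:=\Bbeta+\int_{\cU_d}\bz\,\nu(\dd\bz)$. We work with a c\`adl\`ag
version and the usual augmentation $(\cF_t)_{t\in\RR_+}$ of its natural filtration.
Besides basic stochastic calculus, we use the following three facts.

First, the process is a semimartingale with the decomposition
\begin{equation}\label{decomposition}
 \bX_t=\bX_0+\int_0^t(\tBbeta+\tbB\bX_r)\,\dd r+\bX^\cc_t
       +\int_0^t\int_{\cU_d}\bz\,\tN(\dd r,\dd\bz).
\end{equation}
Here $\bX^\cc$ is a continuous local martingale with
$[X^\cc_k,X^\cc_\ell]_t=2\delta_{k,\ell}c_\ell\int_0^tX_{r,\ell}\,\dd r$, and $\tN$
is the jump measure of $\bX$ minus its compensator $K(\bX_r,\dd\bz)\,\dd r$, where
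\[
 K(\bx,\dd\bz):=\nu(\dd\bz)+\sum_{\ell=1}^dx_\ell\,\mu_\ell(\dd\bz).
\]
See Duffie et al.\ \cite[Theorems 2.7 and 2.12]{DufFilSch} for existence and the
characteristics, and Jacod and Shiryaev \cite[Corollary II.2.38]{JSh} for the
resulting decomposition. It is the stochastic equation of Barczy et al.\
\cite{BarLiPap} with all jumps collected in one measure.

Second, by the Perron--Frobenius theorem, $s$ is an eigenvalue of $\tbB$ with left
and right eigenvectors $\bu$ and $\tbu$ having positive coordinates. They are
normalized by $\sum_\ell\tu_\ell=1$ and $\tbu^\top\bu=1$. The matrices
$\ee^{t\tbB}$, $t\in\RR_+$, have non-negative entries, and
\begin{equation}\label{PF}
 \|\ee^{t\tbB}\|\leq C\ee^{st},\qquad
 \lim_{t\to\infty}\ee^{-st}\ee^{t\tbB}=\tbu\bu^\top ,
\end{equation}
see, e.g., Barczy and Pap \cite[Appendix A]{BarPap}.

Third, $\EE(\bX_t)=\ee^{t\tbB}\EE(\bX_0)+\int_0^t\ee^{r\tbB}\tBbeta\,\dd r$ by
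\cite[formula (3.4)]{BarLiPap}. Since $s>0$ and $\bX_t\in\RR_+^d$, this gives
\begin{equation}\label{EX}
 \EE(\|\bX_t\|)\leq C\ee^{st},\qquad t\in\RR_+ .
\end{equation}

In all three regimes the jumps will be controlled by the function
\[
 \rho(a):=a+\sum_{\ell=1}^d\int_{\cU_d}\|\bz\|\,(1\land a\|\bz\|)\,\mu_\ell(\dd\bz),
 \qquad a\in\RR_+ .
\]
It is finite and increasing, and $\rho(La)\leq L\rho(a)$ for $L\geq1$. On the
convex set $\CC_-$, the derivative $\ee^y-1$ of $\ee^y-1-y$ has modulus at most
$2\land|y|$. Hence, for all $\bxi,\bfeta\in\CC_-^d$,
\begin{equation}\label{Lipschitz}
 \|\bR(\bxi)-\bR(\bfeta)\|\leq C\rho(\|\bxi\|\lor\|\bfeta\|)\,\|\bxi-\bfeta\|,
 \qquad |F(\bxi)|\leq C\|\bxi\| .
\end{equation}

\section{Results}
\label{section_results}

For $p\in[1,2)$ consider the moment condition
\begin{equation}\label{moment_p}
 \sum_{\ell=1}^d\int_{\cU_d}g_p(\|\bz\|)\bbone_{\{\|\bz\|\geq1\}}\,\mu_\ell(\dd\bz)
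 <\infty,\qquad
 g_p(x):=\begin{cases}x\log x&\text{if $p=1$,}\\ x^p&\text{if $p\in(1,2)$.}\end{cases}
\end{equation}
For $\bv\in\CC^d$ and $\ell\in\{1,\ldots,d\}$ let
\[
 C_{\bv,\ell}:=2c_\ell|v_\ell|^2+\int_{\cU_d}|\langle\bv,\bz\rangle|^2\,\mu_\ell(\dd\bz),
 \qquad
 \tC_{\bv,\ell}:=2c_\ell v_\ell^2+\int_{\cU_d}\langle\bv,\bz\rangle^2\,\mu_\ell(\dd\bz),
\]
the second being defined when the first is finite. Finally, $\bI_2$ is the
$2\times2$ identity matrix and
\[
 \bS(\kappa):=\begin{pmatrix}\Re(\kappa)&\Im(\kappa)\\
                             \Im(\kappa)&-\Re(\kappa)\end{pmatrix},
 \qquad\kappa\in\CC .
\]

\begin{Thm}\label{main}
Consider a supercritical and irreducible CBI process $(\bX_t)_{t\in\RR_+}$
satisfying \eqref{first_moments}. Let $\lambda\in\CC$ and
$\bv\in\CC^d\setminus\{\bzero\}$ satisfy $\bv^\top\tbB=\lambda\bv^\top$.
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\begin{enumerate}
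 \item
  Suppose that $\Re(\lambda)\in(s/2,s]$ and that \eqref{moment_p} holds with
  $p=s/\Re(\lambda)$. Then, as $t\to\infty$,
  $\ee^{-\lambda t}\langle\bv,\bX_t\rangle$ converges almost surely and in $L_1$ to
  an integrable complex random variable $w_{\bv,\bX_0}$.
\end{enumerate}
In the next two parts suppose that \eqref{moment_p} holds with $p=1$, so that
$w_{\bu,\bX_0}\geq0$ is defined by {\rm(i)}, and that $C_{\bv,\ell}<\infty$ for
every $\ell$. Let $\bZ_\bv$ denote a random vector with law
$\cN_2(\bzero,\bSigma_\bv)$, independent of $w_{\bu,\bX_0}$.
\begin{enumerate}
 \setcounter{enumi}{1}
 \item
  If $\Re(\lambda)=s/2$, then
  \[
   t^{-1/2}\ee^{-st/2}
   \begin{pmatrix}\Re(\langle\bv,\bX_t\rangle)\\ \Im(\langle\bv,\bX_t\rangle)\end{pmatrix}
   \distr\sqrt{w_{\bu,\bX_0}}\,\bZ_\bv\qquad\text{as $t\to\infty$,}
  \]
  with
  \begin{equation}\label{Sigma2}
   \bSigma_\bv:=\frac12\sum_{\ell=1}^d\tu_\ell
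   \Bigl(C_{\bv,\ell}\bI_2+\bS(\tC_{\bv,\ell})\bbone_{\{\Im(\lambda)=0\}}\Bigr).
  \end{equation}
 \item
  If $\Re(\lambda)<s/2$, then
  \[
   \ee^{-st/2}
   \begin{pmatrix}\Re(\langle\bv,\bX_t\rangle)\\ \Im(\langle\bv,\bX_t\rangle)\end{pmatrix}
   \distr\sqrt{w_{\bu,\bX_0}}\,\bZ_\bv\qquad\text{as $t\to\infty$,}
  \]
  with
  \begin{equation}\label{Sigma3}
   \bSigma_\bv:=\frac12\sum_{\ell=1}^d\tu_\ell
   \biggl(\frac{C_{\bv,\ell}}{s-2\Re(\lambda)}\bI_2
          +\bS\Bigl(\frac{\tC_{\bv,\ell}}{s-2\lambda}\Bigr)\biggr).
  \end{equation}
\end{enumerate}
The convergence in {\rm(ii)} and {\rm(iii)} is stable: it holds jointly with any
random vector $\bV$ on the underlying probability space, with $\bZ_\bv$ independent
of $(w_{\bu,\bX_0},\bV)$.
\end{Thm}

\begin{Rem}
Theorem \ref{main} contains \cite[Theorem 3.1]{BarPalPap2}. Part (i) is the same.
For parts (ii) and (iii) it is assumed there that $\|\bz\|^4$ is
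$\mu_\ell$-integrable and $\|\bz\|^2$ is $\nu$-integrable on $\{\|\bz\|\geq1\}$,
which implies our hypotheses. Ours do not even require a finite variance of the
branching. For example, let $d=2$, $c_1=c_2=1$, and let $\mu_1=\mu_2$ be the image
of the measure $x^{-5/2}\bbone_{\{x>1\}}\,\dd x$ under $x\mapsto(x,x)^\top$. With
$\bB=\frac{14}{3}\bI_2$ we get
$\tbB=\bigl(\begin{smallmatrix}6&2\\2&6\end{smallmatrix}\bigr)$ and $s=8$. Part
(ii) applies to $\bv=(1,-1)^\top$ and $\lambda=4$, with $C_{\bv,\ell}=2$, although
$\int_{\cU_2}\|\bz\|^2\,\mu_\ell(\dd\bz)=\infty$.
\proofend
\end{Rem}

\section{Proofs}
\label{section_proofs}

Throughout this section $\alpha:=\Re(\lambda)$.

\medskip
\noindent\textbf{Proof of part (i) of Theorem \ref{main}.}
By \eqref{decomposition}, $\bv^\top\tbB=\lambda\bv^\top$ and integration by parts,
\begin{equation}\label{projection}
 \begin{aligned}
 \ee^{-\lambda t}\bv^\top\bX_t
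 &=\bv^\top\bX_0+\bv^\top\tBbeta\int_0^t\ee^{-\lambda r}\,\dd r
   +\int_0^t\ee^{-\lambda r}\bv^\top\dd\bX^\cc_r\\
 &\quad+\int_0^t\int_{\cU_d}\ee^{-\lambda r}\bv^\top\bz\,\tN(\dd r,\dd\bz).
 \end{aligned}
\end{equation}
The first term on the right is integrable, and the second converges since
$\alpha>0$. The third is an $L_2$-bounded martingale, since by \eqref{EX} its
expected quadratic variation is at most
$C\int_0^\infty\ee^{(s-2\alpha)r}\,\dd r<\infty$.

For the fourth term, note that
$\int_{\cU_d}(a\|\bz\|\land a^2\|\bz\|^2)\,K(\bx,\dd\bz)\leq Ca+\|\bx\|a\rho(a)$
for $a>0$. Using \eqref{EX}, the substitution $a=\ee^{-\alpha r}$ and Lemma
\ref{integral} with $p=s/\alpha$, we get
\begin{align*}
 J&:=\EE\biggl(\int_0^\infty\int_{\cU_d}
     \bigl(\ee^{-\alpha r}\|\bz\|\land\ee^{-2\alpha r}\|\bz\|^2\bigr)
     \,K(\bX_r,\dd\bz)\,\dd r\biggr)\\
 &\leq C\int_0^\infty\bigl(\ee^{-\alpha r}
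        +\ee^{(s-\alpha)r}\rho(\ee^{-\alpha r})\bigr)\,\dd r
  =\frac C\alpha\biggl(1+\int_0^1\frac{\rho(a)}{a^p}\,\dd a\biggr)<\infty .
\end{align*}
Split the fourth term into the integrals over $\{\|\bz\|\leq\ee^{\alpha r}\}$ and
$\{\|\bz\|>\ee^{\alpha r}\}$. The first is a martingale with second absolute moment
at most $\|\bv\|^2J$. The second has expected total variation on $\RR_+$ at most
$2\|\bv\|J$. (For both bounds see \cite[Proposition II.1.28 and Theorem
II.1.33]{JSh}.) Thus every term in \eqref{projection} converges almost surely and
in $L_1$.
\proofend

\medskip
\noindent\textbf{Proof of parts (ii) and (iii) of Theorem \ref{main}.}
For $t\geq1$ put $n_t:=t$ in case (ii) and $n_t:=1$ in case (iii), and let
\[
 \bY_t:=n_t^{-1/2}\ee^{-st/2}
 \begin{pmatrix}\Re(\langle\bv,\bX_t\rangle)\\ \Im(\langle\bv,\bX_t\rangle)\end{pmatrix}.
\]
Fix $\btheta\in\RR^2$, on which the constants may depend, and put
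$\zeta:=\theta_1-\ii\theta_2$ and $\sigma^2:=\btheta^\top\bSigma_\bv\btheta$. We
find the limit of $\EE(\ee^{\ii\btheta^\top\bY_t})$ in four steps.

\medskip
\textbf{Step 1.} We define the exponent and bound it. For $r\in[0,t]$ let
\[
 a_t(r):=\zeta\,n_t^{-1/2}\ee^{-st/2}\ee^{\lambda(t-r)},\qquad
 m_t(r):=\ee^{sr}|a_t(r)|^2=|\zeta|^2n_t^{-1}\ee^{-(s-2\alpha)(t-r)} .
\]
In both cases,
\begin{equation}\label{weights}
 m_t(r)\leq|\zeta|^2,\qquad \int_0^tm_t(r)\,\dd r\leq C,\qquad
 \lim_{t\to\infty}m_t(r)=0\quad\text{for each fixed $r$.}
\end{equation}
Define $\bxi_t:=\Bf_t+\bh_t$ on $[0,t]$, where
\[
 \Bf_t(r):=\ii\Re(a_t(r)\bv),\qquad
 \bh_t(r):=\int_r^t\ee^{(q-r)\tbB^\top}\bR(\Bf_t(q))\,\dd q .
\]
Primes will denote derivatives in $r$. Since $\tbB$ is real and
$\tbB^\top\bv=\lambda\bv$, we have $\Bf_t'=-\tbB^\top\Bf_t$. Since $\bR$ is
continuous, $\bxi_t$ is continuously differentiable, and
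\begin{equation}\label{ODE}
 \bxi_t'+\tbB^\top\bxi_t=-\bR(\Bf_t),\qquad
 \bxi_t(t)^\top\bX_t=\ii\btheta^\top\bY_t .
\end{equation}
For $\by\in\RR^d$,
\[
 \Re(R_\ell(\ii\by))
 =-c_\ell y_\ell^2-\int_{\cU_d}\bigl(1-\cos(\by^\top\bz)\bigr)\,\mu_\ell(\dd\bz)\leq0 .
\]
As $\ee^{(q-r)\tbB^\top}$ has non-negative entries, it follows that
$\bxi_t(r)\in\CC_-^d$.

For $a\in\CC$ let $\bQ(a)\in\RR_+^d$ have the coordinates
\begin{equation}\label{Q}
 \begin{aligned}
 Q_\ell(a)&:=2c_\ell\bigl(\Re(av_\ell)\bigr)^2
   +\int_{\cU_d}\bigl(\Re(a\bv^\top\bz)\bigr)^2\,\mu_\ell(\dd\bz)\\
 &\phantom{:}=\tfrac12|a|^2C_{\bv,\ell}+\tfrac12\Re\bigl(a^2\tC_{\bv,\ell}\bigr),
 \end{aligned}
\end{equation}
where we used $2(\Re(y))^2=|y|^2+\Re(y^2)$. The inequality
$|\ee^{\ii x}-1-\ii x+x^2/2|\leq x^2(1\land|x|)$, $x\in\RR$, gives
\begin{equation}\label{Taylor}
 \bigl\|\bR(\ii\Re(a\bv))+\tfrac12\bQ(a)\bigr\|\leq|a|^2\vare(|a|),
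\end{equation}
with
$\vare(x):=\sum_\ell\int_{\cU_d}|\bv^\top\bz|^2(1\land x|\bv^\top\bz|)\,\mu_\ell(\dd\bz)$.
Because $C_{\bv,\ell}<\infty$, the increasing function $\vare$ is bounded, and
$\vare(x)\to0$ as $x\downarrow0$ by dominated convergence. In particular,
\begin{equation}\label{Rf}
 \|\bR(\Bf_t(r))\|\leq C|a_t(r)|^2=C\ee^{-sr}m_t(r).
\end{equation}
From \eqref{PF}, \eqref{weights} and \eqref{Rf} we obtain
\begin{equation}\label{sizes}
 \|\Bf_t(r)\|\leq C\ee^{-sr/2},\qquad
 \|\bh_t(r)\|\leq C\int_r^t\ee^{s(q-r)}\ee^{-sq}m_t(q)\,\dd q\leq C\ee^{-sr}.
\end{equation}

\medskip
\textbf{Step 2.} We pass from time $t$ to an earlier time $T$. By \eqref{ODE},
\eqref{Lipschitz} and \eqref{sizes}, at each $r\in[0,t]$ we have
\begin{gather*}
 \|\bxi_t'+\tbB^\top\bxi_t+\bR(\bxi_t)\|
 =\|\bR(\Bf_t+\bh_t)-\bR(\Bf_t)\|\leq C\ee^{-sr}\rho(\ee^{-sr/2}),\\
 |F(\bxi_t)|\leq C\ee^{-sr/2}\leq C\rho(\ee^{-sr/2}).
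\end{gather*}
Hence It\^o's formula (Lemma \ref{Ito}) and \eqref{EX} show that, for all
$T\in[0,t]$ and $G\in\cF_T$,
\begin{equation}\label{key}
 \Bigl|\EE\bigl(\bbone_G\,\ee^{\ii\btheta^\top\bY_t}\bigr)
       -\EE\bigl(\bbone_G\,\ee^{\bxi_t(T)^\top\bX_T}\bigr)\Bigr|
 \leq C\int_T^\infty\rho(\ee^{-sr/2})\,\dd r=:\Delta(T).
\end{equation}
The bound does not depend on $t$. Moreover, $\Delta(T)\to0$ as $T\to\infty$,
because $\int_0^\infty\rho(\ee^{-sr/2})\,\dd r=\frac2s\int_0^1a^{-1}\rho(a)\,\dd a$
is finite by Lemma \ref{integral} with $p=1$.

\medskip
\textbf{Step 3.} We prove the deterministic statement
\begin{equation}\label{xi_limit}
 \lim_{t\to\infty}\bxi_t(T)=-\tfrac12\sigma^2\ee^{-sT}\bu
 \qquad\text{for each fixed $T\in\RR_+$.}
\end{equation}
By \eqref{weights}, $\Bf_t(T)\to\bzero$. To treat $\bh_t(T)$, put
$\bP(r):=\bbone_{\{r\geq T\}}\ee^{-s(r-T)}\ee^{(r-T)\tbB^\top}$. By \eqref{PF},
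$\bP$ is bounded and $\bP(r)\to\bu\tbu^\top$ as $r\to\infty$. We compare
\[
 \ee^{sT}\bh_t(T)=\int_0^t\ee^{sr}\bP(r)\bR(\Bf_t(r))\,\dd r
 \qquad\text{with}\qquad
 \sigma_t^2:=\int_0^t\ee^{sr}\,\tbu^\top\bQ(a_t(r))\,\dd r .
\]
Write
$\bP\bR+\frac12\bu\tbu^\top\bQ=(\bP-\bu\tbu^\top)\bR+\bu\tbu^\top(\bR+\frac12\bQ)$.
Then \eqref{Taylor} and \eqref{Rf} yield
\begin{equation}\label{average}
 \bigl\|\ee^{sT}\bh_t(T)+\tfrac12\sigma_t^2\bu\bigr\|
 \leq C\int_0^t\gamma(r)m_t(r)\,\dd r,
\end{equation}
where $\gamma(r):=\|\bP(r)-\bu\tbu^\top\|+\vare(|\zeta|\ee^{-sr/2})$. This function
is bounded, does not depend on $t$, and tends to $0$ as $r\to\infty$. Fix $L>0$. By
\eqref{weights}, the part of the last integral over $[0,L]$ tends to $0$ as
$t\to\infty$, and the rest is at most $C\sup_{r\geq L}\gamma(r)$. Since $L$ is
arbitrary, the right side of \eqref{average} tends to $0$.

It remains to check that $\sigma_t^2\to\sigma^2$. With
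$I_t(\kappa):=n_t^{-1}\int_0^t\ee^{-\kappa r}\,\dd r$, formula \eqref{Q} gives
\[
 \sigma_t^2=\frac12\sum_{\ell=1}^d\tu_\ell
 \Bigl(|\zeta|^2C_{\bv,\ell}\,I_t(s-2\alpha)
       +\Re\bigl(\zeta^2\tC_{\bv,\ell}\,I_t(s-2\lambda)\bigr)\Bigr).
\]
In case (ii) both arguments of $I_t$ have zero real part, and
$I_t(\kappa)\to\bbone_{\{\kappa=0\}}$. In case (iii) both have positive real part,
and $I_t(\kappa)\to1/\kappa$. Since $|\zeta|^2=\btheta^\top\btheta$ and
$\Re(\zeta^2\kappa)=\btheta^\top\bS(\kappa)\btheta$ for all $\kappa\in\CC$, the
limit is $\btheta^\top\bSigma_\bv\btheta$ with $\bSigma_\bv$ from \eqref{Sigma2} or
\eqref{Sigma3}, respectively. This proves \eqref{xi_limit}. As $\sigma_t^2\geq0$, it
also shows that $\bSigma_\bv$ is positive semidefinite.

\medskip
\textbf{Step 4.} Let $G\in\cF_{T_0}$ for some $T_0\in\RR_+$, and let $T\geq T_0$.
By \eqref{key}, \eqref{xi_limit} and bounded convergence,
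\[
 \limsup_{t\to\infty}
 \Bigl|\EE\bigl(\bbone_G\,\ee^{\ii\btheta^\top\bY_t}\bigr)
 -\EE\bigl(\bbone_G\exp\{-\tfrac12\sigma^2\ee^{-sT}\langle\bu,\bX_T\rangle\}\bigr)\Bigr|
 \leq\Delta(T).
\]
By part (i), $\ee^{-sT}\langle\bu,\bX_T\rangle\to w_{\bu,\bX_0}$ almost surely.
Letting $T\to\infty$, we obtain, for $U=\bbone_G$,
\begin{equation}\label{final}
 \lim_{t\to\infty}\EE\bigl(U\ee^{\ii\btheta^\top\bY_t}\bigr)
 =\EE\bigl(U\exp\{-\tfrac12w_{\bu,\bX_0}\,\btheta^\top\bSigma_\bv\btheta\}\bigr).
\end{equation}
For $U=1$ the right side is the characteristic function of
$\sqrt{w_{\bu,\bX_0}}\,\bZ_\bv$ at $\btheta$. L\'evy's continuity theorem now gives
(ii) and (iii).

For stability, let $\cF_\infty$ be the $\sigma$-algebra generated by all the
$\cF_t$. The above indicators span a dense subspace of $L_1(\cF_\infty)$, so
\eqref{final} holds for all $U\in L_1(\cF_\infty)$. By conditioning on $\cF_\infty$,
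it holds for every integrable $U$. Take $U=\ee^{\ii\bfeta^\top\bV}$ with an
arbitrary real vector $\bfeta$ and apply the continuity theorem again.
\proofend

\appendix

\vspace*{5mm}
\noindent{\bf\Large Appendix}

\section{An integral estimate}
\label{app_integral}

\begin{Lem}\label{integral}
If $p\in[1,2)$ and \eqref{moment_p} holds, then
$\int_0^1a^{-p}\rho(a)\,\dd a<\infty$.
\end{Lem}

\noindent\textbf{Proof.}
The summand $a$ of $\rho(a)$ contributes $1/(2-p)$. For $x>0$,
\[
 x\int_0^1\frac{1\land ax}{a^p}\,\dd a
 =\begin{cases}
   \dfrac{x^2}{2-p}&\text{if $x\leq1$,}\\[3mm]
   \dfrac{x^p}{2-p}+x\displaystyle\int_{1/x}^1a^{-p}\,\dd a&\text{if $x>1$.}
  \end{cases}
\]
The last term equals $x\log x$ if $p=1$, and is at most $x^p/(p-1)$ if $p>1$. With
$x=\|\bz\|$, the right side is therefore $\mu_\ell$-integrable by Definition
\ref{Def_admissible} and \eqref{moment_p}. Tonelli's theorem completes the proof.
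\proofend

\section{It\^o's formula for bounded exponentials}
\label{app_Ito}

\begin{Lem}\label{Ito}
Let $\bxi:[0,t]\to\CC_-^d$ be deterministic and continuously differentiable, and
put $H_r:=\exp\{\bxi(r)^\top\bX_r\}$. Then, for all $T\in[0,t]$ and $G\in\cF_T$,
\[
 \bigl|\EE\bigl(\bbone_G(H_t-H_T)\bigr)\bigr|
 \leq\int_T^t\Bigl(\bigl\|\bxi'(r)+\tbB^\top\bxi(r)+\bR(\bxi(r))\bigr\|
       \EE(\|\bX_r\|)+|F(\bxi(r))|\Bigr)\,\dd r .
\]
\end{Lem}

\noindent\textbf{Proof.}
By It\^o's formula and \eqref{decomposition}, the process
$M_r:=H_r-\int_0^rH_qD_q\,\dd q$, $r\in[0,t]$, is a local martingale, where, with
$\bxi=\bxi(q)$,
\begin{align*}
 D_q&:=(\bxi')^\top\bX_q+\bxi^\top(\tBbeta+\tbB\bX_q)
      +\sum_{\ell=1}^dc_\ell\xi_\ell^2X_{q,\ell}
      +\int_{\cU_d}\bigl(\ee^{\bxi^\top\bz}-1-\bxi^\top\bz\bigr)K(\bX_q,\dd\bz)\\
 &\phantom{:}=\bigl(\bxi'+\tbB^\top\bxi+\bR(\bxi)\bigr)^\top\bX_q+F(\bxi).
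\end{align*}
Since $|H_r|\leq1$, we have $\sup_{r\leq t}|M_r|\leq1+\int_0^t|D_q|\,\dd q$, which
is integrable by \eqref{EX} and \eqref{Lipschitz}. So $M$ is a martingale, and
$\EE(\bbone_G(H_t-H_T))=\int_T^t\EE(\bbone_GH_rD_r)\,\dd r$. Using $|H_r|\leq1$
once more gives the assertion.
\proofend

\begin{thebibliography}{99}

\bibitem{Ath}
\textsc{Athreya, K. B.} (1969).
Limit theorems for multitype continuous time Markov branching processes. I. The case
of an eigenvector linear functional.
\textit{Z. Wahrscheinlichkeitstheorie verw. Gebiete} \textbf{12} 320--332.

\bibitem{BarLiPap}
\textsc{Barczy, M., Li, Z.} and \textsc{Pap, G.} (2015).
Stochastic differential equation with jumps for multi-type continuous state and
continuous time branching processes with immigration.
\textit{ALEA Lat. Am. J. Probab. Math. Stat.} \textbf{12} 129--169.

\bibitem{BarPalPap1}
\textsc{Barczy, M., Palau, S.} and \textsc{Pap, G.} (2020).
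Almost sure, $L_1$- and $L_2$-growth behavior of supercritical multi-type continuous
state and continuous time branching processes with immigration.
\textit{Sci. China Math.} \textbf{63} 2089--2116. arXiv:1803.10176.

\bibitem{BarPalPap2}
\textsc{Barczy, M., Palau, S.} and \textsc{Pap, G.} (2021).
Asymptotic behavior of projections of supercritical multi-type continuous-state and
continuous-time branching processes with immigration.
\textit{Adv. in Appl. Probab.} \textbf{53} 1023--1060. arXiv:1806.10559.

\bibitem{BarPap}
\textsc{Barczy, M.} and \textsc{Pap, G.} (2016).
Asymptotic behavior of critical, irreducible multi-type continuous state and
continuous time branching processes with immigration.
\textit{Stoch. Dyn.} \textbf{16}(4). arXiv:1404.2242.

\bibitem{CriPra}
\textsc{Crimaldi, I.} and \textsc{Pratelli, L.} (2005).
Convergence results for multivariate martingales.
\textit{Stochastic Process. Appl.} \textbf{115} 571--577.

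\bibitem{DeaHor}
\textsc{Dean, C. B. C.} and \textsc{Horton, E.} (2025).
Functional central limit theorems for non-local branching Markov processes.
arXiv:2502.19382.

\bibitem{DufFilSch}
\textsc{Duffie, D., Filipovi\'c, D.} and \textsc{Schachermayer, W.} (2003).
Affine processes and applications in finance.
\textit{Ann. Appl. Probab.} \textbf{13} 984--1053.

\bibitem{JSh}
\textsc{Jacod, J.} and \textsc{Shiryaev, A. N.} (2003).
\textit{Limit Theorems for Stochastic Processes}, 2nd ed. Springer, Berlin.

\bibitem{Janson}
\textsc{Janson, S.} (2004).
Functional limit theorems for multitype branching processes and generalized P\'olya
urns. \textit{Stochastic Process. Appl.} \textbf{110} 177--245.

\bibitem{KesSti}
\textsc{Kesten, H.} and \textsc{Stigum, B. P.} (1966).
Additional limit theorems for indecomposable multidimensional Galton--Watson
processes. \textit{Ann. Math. Statist.} \textbf{37} 1463--1481.

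\bibitem{KolKolMei}
\textsc{Kolesko, K., Ko{\l}odziejska, A.} and \textsc{Meiners, M.} (2026).
Asymptotic fluctuations in supercritical multi-type Crump--Mode--Jagers processes.
arXiv:2607.22414.

\bibitem{Kus}
\textsc{Kushner, H. J.} (1984).
\textit{Approximation and Weak Convergence Methods for Random Processes, with
Applications to Stochastic Systems Theory}. MIT Press, Cambridge, MA.

\bibitem{KypPalRen}
\textsc{Kyprianou, A. E., Palau, S.} and \textsc{Ren, Y.-X.} (2018).
Almost sure growth of supercritical multi-type continuous-state branching process.
\textit{ALEA Lat. Am. J. Probab. Math. Stat.} \textbf{15} 409--428.

\bibitem{RenSonSunZhao}
\textsc{Ren, Y.-X., Song, R., Sun, Z.} and \textsc{Zhao, J.} (2019).
Stable central limit theorems for super Ornstein--Uhlenbeck processes.
\textit{Electron. J. Probab.} \textbf{24}. arXiv:1903.03751.

\bibitem{RenSonZha}
\textsc{Ren, Y.-X., Song, R.} and \textsc{Zhang, R.} (2015).
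Central limit theorems for supercritical superprocesses.
\textit{Stochastic Process. Appl.} \textbf{125} 428--457. arXiv:1310.5410.

\bibitem{Yang1}
\textsc{Yang, T.} (2025).
Fluctuations of the linear functionals for supercritical non-local branching
superprocesses. arXiv:2503.17929.

\bibitem{Yang2}
\textsc{Yang, T.} (2026).
Functional limit theorems for weighted occupation times of supercritical
superprocesses. arXiv:2610.12503.

\end{thebibliography}

\end{document}
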